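\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Sharp Superconcentration in the Sherrington--Kirkpatrick Model\\ with Finite-Variance Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
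We consider the free energy of the Sherrington--Kirkpatrick model with $N$ spins and an arbitrary centered disorder $h$ of unit variance. Put $\Lambda_N=\e\min(h^4,Nh^2)$. We prove that, at every temperature, the variance of the free energy lies between constant multiples of $\Lambda_N$ and $\Lambda_N+N^{7/15}$. Two moments therefore suffice for superconcentration. Under the third moment assumption of Chen and Lam, whose bounds are of order at least $N/\log N$, the variance is $o(\sqrt N)$, and this rate is optimal. When the tail of $h$ varies regularly with exponent $2<\alpha<46/15$, we also find the exact asymptotics of the variance and prove a central limit theorem, including in the low temperature phase.
\end{abstract}

\section{Introduction and main results}

Let $h$ be a random variable with $\e h=0$ and $\e h^2=1$, and let $(h_{ij})_{1\le i,j\le N}$ be independent copies of it. The free energy of the Sherrington--Kirkpatrick (SK) model at inverse temperature $\beta>0$ is
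\[
F_N(\beta)=\log\sum_{\sigma\in\{-1,1\}^N}\exp\Bigl(\frac{\beta}{\sqrt N}\sum_{i,j=1}^Nh_{ij}\sigma_i\sigma_j\Bigr).
\]
In this normalization the critical point is $\beta_c=1/\sqrt2$. We refer to \cite{Panchenko,Talagrand} for background. The Efron--Stein inequality bounds $\Var F_N(\beta)$ by a multiple of $N$, and the free energy is called superconcentrated when its variance is $o(N)$.

For Gaussian disorder the order of the variance is now known. Chatterjee \cite{Chatterjee} proved superconcentration with the bound $O(N/\log N)$. The fluctuations are of order one for $\beta<\beta_c$ \cite{ALR}, and the variance is $\frac16\log N+O(1)$ at $\beta_c$ \cite{DH}. For $\beta>\beta_c$, Aronow and Lopatto \cite{AL} showed that the variance is between the orders $N^{4/15}$ and $N^{7/15}$. The subsequent preprints \cite{OAI1,OAI2} obtain the order $N^{1/3}$ and a limiting law.

For general disorder, the closest earlier work is that of Chen and Lam \cite{CL}. They proved superconcentration at every temperature when $\e|h|^3<\infty$. Their rate depends on the regularity of the quantile function of $h$ and is at best $N/\log N$. Universality in the critical window, under moment matching, is studied in \cite{CLSX}. We remove the third moment assumption and show that the relevant feature of $h$ is its tail, measured by
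\[
\Lambda_N=\e\min(h^4,Nh^2).
\]

\begin{theorem}\label{thm1}
Let $\e h=0$, $\e h^2=1$ and $\beta>0$. There are $c,K>0$, depending only on $\beta$ and the law of $h$, such that for all $N\ge2$,
\[
c\Lambda_N\le\Var F_N(\beta)\le K(\Lambda_N+\omega_N),\qquad
\omega_N=\begin{cases}1,&\beta<\beta_c,\\ \log N,&\beta=\beta_c,\\ N^{7/15},&\beta>\beta_c.\end{cases}
\]
\end{theorem}

If $2\le p<4$ and $\e|h|^p<\infty$, then $\Lambda_N=o(N^{2-p/2})$ by dominated convergence. Also, $\Lambda_N\ge N^2\p(|h|\ge\sqrt N)$. These two observations give the following consequence.

\begin{corollary}\label{cor1}
Let $\beta>0$ and $2\le p<46/15$. If $\e|h|^p<\infty$, then
\[
\Var F_N(\beta)=o(N^{2-p/2}).
\]
In particular, the variance is always $o(N)$, and it is $o(\sqrt N)$ when $\e|h|^3<\infty$. Moreover, it is $O(N^{1-\delta})$ for some $\delta>0$ if and only if $\e|h|^p<\infty$ for some $p>2$.
\end{corollary}

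Our second result identifies the fluctuations for regularly varying tails. Let $\mu_\beta$ be the Parisi measure of the Gaussian model. For $y\in\R$, let $\Phi^y$ solve the Parisi equation for two coupled spins,
\begin{gather*}
\partial_t\Phi^y+\beta^2\bigl(\Delta\Phi^y+\mu_\beta([0,t])|\nabla\Phi^y|^2\bigr)=0\quad\text{on }[0,1]\times\R^2,\\
\Phi^y(1,z)=\log\sum_{\sigma\in\{-1,1\}^2}e^{y\sigma_1\sigma_2+z\cdot\sigma},
\end{gather*}
and set $a(y)=\Phi^y(0,0)-\Phi^0(0,0)$. This function is even, convex and comparable to $\min(y^2,|y|)$. It equals $\log\cosh y$ when $\beta\le\beta_c$.

\begin{theorem}\label{thm2}
Let $\e h=0$, $\e h^2=1$ and $\beta>0$. Assume that $\p(|h|>x)$ varies regularly with index $-\alpha$, where $2<\alpha<46/15$. Put
\[
n_N=N^2\p(\beta|h|>\sqrt N),\qquad \mathsf v=\alpha\int_0^\infty a(y)^2y^{-\alpha-1}\,dy\in(0,\infty).
\]
Then $\Var F_N(\beta)/n_N\to\mathsf v$, and $(F_N(\beta)-\e F_N(\beta))/\sqrt{n_N}$ converges in distribution to $N(0,\mathsf v)$.
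\end{theorem}

We make three comments on these statements.

\begin{remark}
The rate in Corollary~\ref{cor1} cannot be improved for any $p$ in the stated range. Given $\delta_N\downarrow0$, let $|h|$ take the value $\sqrt{N_k}$ with probability $N_k^{-p/2}\delta_{N_k}^{1/2}$ along a sufficiently sparse sequence $(N_k)$. Use a random sign and one further value of $|h|$ to arrange mean zero and variance one. Then $\e|h|^p<\infty$, while $\Var F_{N_k}(\beta)/(\delta_{N_k}N_k^{2-p/2})\to\infty$.
\end{remark}

\begin{remark}
For $\beta>\beta_c$ we expect the variance to be of order $\Lambda_N+N^{1/3}$ for every $h$. Theorem~\ref{thm1} proves this when $\Lambda_N\ge N^{7/15}$, and we do not prove it in the remaining range. For Gaussian $h$, our bound is that of \cite{AL} and is weaker than those of \cite{OAI1,OAI2}.
\end{remark}

\begin{remark}
Besides standard facts, the proofs use a convexity theorem of Chen \cite{ChenConvex} and two properties of $\mu_\beta$ near zero from the preprints \cite{AL,Pei}, which rest on Lopatto's theorem \cite{Lopatto}. They are stated in Lemma~\ref{lem:var} and in \eqref{eq:input}. We do not use \cite{OAI1,OAI2} as input.
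\end{remark}

The following examples show which rates can occur.

\begin{example}[Student distribution]
Let $h$ be a normalized Student variable with $\alpha\in(2,46/15)$ degrees of freedom, for instance $\alpha=3$. At every temperature, the free energy has Gaussian fluctuations of order $N^{1-\alpha/4}$.
\end{example}

\begin{example}[Barely two moments]
If $\p(|h|>x)$ is of order $x^{-2}(\log x)^{-1-\gamma}$ with $\gamma>0$, then the variance is of order $N/(\log N)^\gamma$. Thus the bound $N/\log N$ fails for $\gamma<1$.
\end{example}

\noindent{\bf Proof Sketch.}
After a negligible change of law, the couplings have a Gaussian component. The variance is then controlled by $\Lambda_N$ and by the difference between a fractional moment and the mean of the free energy. Passing through fractional moments is the approach of \cite{AL}. A direct Lindeberg comparison with Gaussian disorder, as in \cite{CH}, changes both quantities by as much as $\Lambda_N$, which is too large. Instead we compute the term of order $\Lambda_N$ and show that it is the same for the two quantities.

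This takes two steps. First, we reduce to a Gaussian model with additional couplings on a matching. The skewness of $h$ disappears here because the gauge symmetry can be used at both ends of an edge. Second, we prove a quantitative Parisi formula for the model with a matching.

For the second step we follow the scheme of Aronow and Lopatto \cite{AL}. They minimize along Guerra's interpolation \cite{Guerra}, apply the Brascamp--Lieb inequality conditionally on the spin configuration, average over nearby levels, and refine the result by locating the low quantiles. We minimize over quantile functions, as in \cite{OAI1}. In these works the gauge symmetry makes the conditional law independent of the configuration, and the matching destroys this property. We therefore add a Lagrange multiplier that forces the configuration to have a prescribed product law. A Bessel-type inequality then shows that removing the conditioning costs only a constant factor. Conditioning on the configuration is also used for other spin glass models in \cite{Ho,Interp}.

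\section{Proof of Theorem~\ref{thm1}}

Throughout, $N$ is large and
\[
b=2\beta^2,\qquad\vartheta=\Lambda_N/N,\qquad\rho(y)=\min(y^2,|y|).
\]
Note that $\vartheta\to0$ and $\vartheta\ge c/N$. The positive constants $c,K$ may change from line to line and never depend on $N$. We write $\sd$ for the standard deviation.

For an edge $e=\{i,j\}$ of the complete graph, put $\sigma_e=\sigma_i\sigma_j$ and $J_e=\beta(h_{ij}+h_{ji})/\sqrt N$. Let
\[
F(J)=\log\sum_\sigma\exp\Bigl(\sum_eJ_e\sigma_e\Bigr).
\]
Then $F_N(\beta)$ is the sum of $F(J)$ and an independent diagonal term of variance $\beta^2$. We have $\e J_e^2=b/N$. Since $\rho(y)^2$ is comparable to the convex function $(\sqrt{1+y^2}-1)^2$,
\begin{equation}\label{eq:rho}
c\vartheta/N\le\e\rho(J_e)^2\le K\vartheta/N.
\end{equation}

We call a function of the couplings \emph{regular} if it is invariant under relabeling the vertices and under changing the signs of all couplings at one vertex, and if its partial derivatives of each positive order are bounded by absolute constants. The function $F$ is regular, because its derivatives are joint cumulants of the variables $\sigma_e$.

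\subsection{Auxiliary lemmas}

The first lemma creates a Gaussian component. For Theorem~\ref{thm1} we apply it with $\varepsilon=b/2$.

\begin{lemma}\label{lem:gauss}
Fix $0<\varepsilon\le b/2$. There is a centered random variable $k$ with $\e k^2\le\varepsilon$, whose law agrees with that of $\beta(h_{12}+h_{21})$ outside a bounded interval, with the following property. Let $b_1=b-\e k^2$. Let the variables $D_e$ be copies of $k/\sqrt N$, let the $W_e$ be $N(0,b_1/N)$, and take all of them independent. Then
\[
|\sd F(J)-\sd F(W+D)|\le K,\qquad|\e\chi(F(J))-\e\chi(F(W+D))|\le K
\]
for every $\chi$ whose first four derivatives are bounded by one.
\end{lemma}

\begin{proof}
Let $k_0=\beta(h_{12}+h_{21})$ and $A=\{|k_0|\le T\}$, with $T$ so large that $\e[k_0^2;A^c]+\e[k_0|A]^2\le\varepsilon/2$. A two-point law can have any mean, any positive variance and any third moment. Take an independent two-point variable $\zeta$ of variance $\varepsilon/2$ whose first and third moments are those of $k_0$ given $A$. Set $k=\zeta\mathbf 1_A+k_0\mathbf 1_{A^c}$. If the first four derivatives of $\phi$ are bounded, Taylor's formula gives
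\begin{align*}
\e\phi(J_e)-\e\phi(D_e)&=\frac{b_1}{2N}\phi''(0)+O(N^{-2}),\\
\e\phi(D_e+W_e)-\e\phi(D_e)&=\frac{b_1}{2N}\e\phi''(D_e)+O(N^{-2})=\frac{b_1}{2N}\phi''(0)+O(N^{-2}).
\end{align*}
Replacing the couplings one at a time proves the second assertion.

For the first, let $\phi$ be $(F-z)^2$ as a function of one coupling $y$. Its derivatives of orders two to four are bounded by $K(1+\phi(0)^{1/2}+|y|)$, so the errors above become $O(N^{-2}(1+\phi(0)^{1/2}))$. Hence each replacement changes $(1+\e(F-z)^2)^{1/2}$ by $O(N^{-2})$. Sum over the edges and minimize over $z$.
\end{proof}

From now on $W$ and $b_1\in[b/2,b]$ are as in Lemma~\ref{lem:gauss}. Define the regular functions
\[
g_s(D)=\frac1s\log\e_We^{sF(W+D)}\quad(0<s\le1),\qquad g_0(D)=\e_WF(W+D).
\]
An i.i.d.\ array $D$, independent of $W$, is called \emph{admissible} if
\[
|\e D_e|+\e\rho(D_e)^2\le K\vartheta/N,\qquad|b_1+N\e D_e^2-b|\le K\vartheta.
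\]
The array in Lemma~\ref{lem:gauss} is admissible. By the Cauchy--Schwarz inequality, admissible arrays and the array $J$ satisfy
\begin{equation}\label{eq:odd}
|\e D_e|+\e\min(|D_e|^3,|D_e|)\le K\sqrt\vartheta/N.
\end{equation}

\begin{lemma}\label{lem:odd}
Let $g$ be regular, and let the $D_e$ be independent and satisfy \eqref{eq:odd}. Multiplying the $D_e$ by independent random signs changes $\e g(D)$ by at most $KN\vartheta^{3/2}$. Moreover, $|\e\partial_eg(D^e)|\le K\vartheta$, where $D^e$ is $D$ with the entry $e$ set to zero.
\end{lemma}

\begin{proof}
Let $T_e\phi=\e\phi(D_e)-\e\phi(-D_e)$, acting on the coordinate $e$. Expanding $\phi(y)-\phi(-y)-2y\phi'(0)$ and using \eqref{eq:odd}, we get
\begin{equation}\label{eq:Te}
|T_e\phi|\le K\frac{\sqrt\vartheta}N\max(\|\phi'\|_\infty,\|\phi'''\|_\infty).
\end{equation}
Let $e=\{i,j\}$, and let $\chi$ be either $T_eg$ or $\partial_eg(D^e)$, viewed as a function of the other couplings. Changing the signs of the couplings at $i$ changes the sign of $\chi$, and the same holds at $j$. Thus $4\e\chi$ is the alternating sum of the four expectations obtained from these two sign changes.

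Telescoping writes this sum as $(N-2)^2$ terms of the form $\e T_{e'}T_{e''}\chi$. Here $e'$ contains $i$, $e''$ contains $j$, and some of the remaining couplings have their signs changed. Applying \eqref{eq:Te} in each coordinate gives
\[
|\e\partial_eg(D^e)|\le K\vartheta,\qquad|\e T_eg|\le K\vartheta^{3/2}/N.
\]
Symmetrizing $D_e$ changes $\e g(D)$ by $-\e T_eg/2$ and preserves \eqref{eq:odd}. It remains to sum over $e$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $D$ be admissible and $V=\e\Var_WF(W+D)$. For $0<s\le1$,
\begin{equation}\label{eq:V}
V\le\frac2s\,\e\bigl(g_s(D)-g_0(D)\bigr).
\end{equation}
For any Lipschitz function $\chi$ with $\chi(0)=0$,
\begin{equation}\label{eq:ES}
\Var\Bigl(F(W+D)-\sum_e\chi(D_e)\Bigr)\le K(V+1)+2\sum_e\e\Theta_e^2,
\end{equation}
where $\Theta_e=g_0(D)-g_0(D^e)-D_e\partial_eg_0(D^e)-\chi(D_e)$. In particular,
\[
\Var F(W+D)\le K(V+\Lambda_N).
\]
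\end{lemma}

\begin{proof}
Chen \cite{ChenConvex} proved that if $X$ is a convex Lipschitz function of a Gaussian vector, then $s\mapsto s^{-1}\log\e e^{sX}$ is convex. Its derivative at zero is $\Var(X)/2$, which gives \eqref{eq:V}.

By the Efron--Stein inequality, the left side of \eqref{eq:ES} is at most
\[
V+2\sum_e\e\Theta_e^2+\frac KN\sum_e\e(\partial_eg_0(D^e))^2.
\]
We have $|\partial_eg_0(D^e)-\partial_eg_0(D)|\le|D_e|$. Projecting $F(W+D)$ on the linear functions of $W$ shows that
\[
\frac{b_1}N\sum_e(\partial_eg_0(D))^2\le\Var_WF(W+D).
\]
This proves \eqref{eq:ES}. When $\chi=0$ we have $|\Theta_e|\le2\rho(D_e)$, and the last assertion follows.
\end{proof}

We next record the facts we need about the Parisi functional. Let $\cQ$ be the set of nondecreasing functions $q:(0,1)\to[0,2b]$, and write $\|\cdot\|$ for the norm of $L^2(0,1)$. For $q\in\cQ$, put $x(\tau)=\mathrm{Leb}\{u:q(u)\le\tau\}$ and consider
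\[
\partial_\tau\Phi+\tfrac12\bigl(\Delta\Phi+x(\tau)|\nabla\Phi|^2\bigr)=0,\qquad0\le\tau\le2b.
\]
Let $\Phi_q$ be the solution on $\R$ with terminal condition $\log(2\cosh z)$, and set
\[
\varphi(q)=\Phi_q(0,0)-b,\qquad\cP(q)=\varphi(q)+\frac b4+\frac{\|q\|^2}{4b}.
\]
Let $a_q(y)$ be the value at $(0,0)$ of the solution on $\R^2$ with the two-spin terminal condition from the introduction, minus $2\Phi_q(0,0)$. Define
\[
dX_\tau=x(\tau)U_\tau\,d\tau+dB_\tau,\quad X_0=0,\qquad U_\tau=\partial_z\Phi_q(\tau,X_\tau),\qquad r^q(u)=\e U_{q(u)}^2,
\]
where $B$ is a Brownian motion. The process $U$ is a martingale bounded by one, and the $L^2$ gradient of $\varphi$ is $-r^q/2$. In particular, replacing $q$ by $\min(q,b)$ does not increase $\cP$. Therefore $\cP$ is minimized by $q_*$, which is $b$ times the quantile function of $\mu_\beta$, and $a=a_{q_*}$. Write $\cE(q)=\cP(q)-\cP(q_*)$.

We use the following two known estimates, the second for all $0<m\le1/2$:
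\begin{equation}\label{eq:input}
q_*(u)\le Ku,\qquad\min\{\cE(q):q\le b,\ q=0\text{ on }(0,m)\}\le Km^5.
\end{equation}
For $b\le1$ they are trivial, since $q_*=0$. For $b>1$ they are proved in \cite[Section~7]{AL}. They also follow from \cite[Theorem~1]{Pei}, which shows that the distribution function of $\mu_\beta$ has a positive slope at zero and that the minimum above is asymptotic to a constant times $m^5$.

\begin{lemma}\label{lem:scalar}
Let $q\in\cQ$ be a step function and $d=\|q-q_*\|_1$.
\begin{enumerate}
\item[(i)] The function $a_q$ is even and convex, and its derivatives of each positive order are bounded by absolute constants. Moreover, $a_q(0)=0$, $a_q''(0)=1-\|r^q\|^2\ge c$, and $\|a_q^{(i)}-a^{(i)}\|_\infty\le Kd$ for $0\le i\le4$.
\item[(ii)] $\|r^q-q/b\|^2\le K\cE(q)$.
\item[(iii)] $d^4\le K\cE(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the representation by Ruelle cascades \cite{Panchenko,Talagrand}. Up to a constant, the solution at $(0,0)$ is the expected log-partition function of one or two spins on a cascade, in Gaussian fields with covariance $q_{\alpha\wedge\alpha'}$. Under the averaged Gibbs measure, $\alpha\wedge\alpha'$ takes each level with probability equal to the length of the corresponding step.

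The derivatives of $a_q$ are thus expectations of polynomials in replicated spins. This gives the derivative bounds, the convexity, and $a_q''(0)=1-\e\la\sigma_1\sigma_2\ra^2=1-\|r^q\|^2$. Evenness follows by changing the sign of one spin. Since $U_{2b}=\tanh X_{2b}$ and $|X_{2b}-B_{2b}|\le2b$, we have $r^q\le1-c$.

Now differentiate in $q$ in a direction $\dot q$ and integrate by parts. The self-overlap terms cancel. Each differentiation produces a bounded number of bounded terms, each multiplied by a factor $\dot q_{\alpha^l\wedge\alpha^{l'}}$ with $l\ne l'$. Hence the first variation of $a_q^{(i)}(y)$ is at most $K\|\dot q\|_1$, and the second variation of $\varphi$ is at most $K\|\dot q\|^2$. Approximating $q_*$ by step functions completes the proof of (i).

For (ii), move $q$ a fraction $\theta$ of the way to $br^q\in\cQ$. This decreases $\cP$ by at least $(b\theta/2-K\theta^2)\|r^q-q/b\|^2$. Take $\theta$ to be a small constant.

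For (iii) we quantify the convexity argument of Auffinger and Chen \cite{AC}. With $\phi(z)=\log(2\cosh z)$, their representation states that $\Phi_q(0,0)$ is the supremum of
\[
\e\Bigl[\phi\Bigl(B_{2b}+\int xu\,d\tau\Bigr)-\frac12\int xu^2\,d\tau\Bigr]
\]
over progressively measurable $u$ with $|u|\le1$, and that $u=U$ is optimal. Let $x_*,X,U$ now be the objects associated with $q_*$, and use this $U$ as a control for $q$. Put
\[
\Gamma(\tau)=\int_\tau^{2b}(x-x_*),\qquad Z=\int(x-x_*)U\,d\tau=\int\Gamma\,dU.
\]
Since $|Z|\le2b$ and $\|q\|^2=4b^2-2\int\tau x\,d\tau$, Taylor's formula for $\phi$ gives
\[
\cE(q)\ge\frac12\int(x-x_*)\Bigl(\e U_\tau^2-\frac\tau b\Bigr)d\tau+c\,\e e^{-2|X_{2b}|}Z^2.
\]
The first term is the derivative of $\cP$ at its minimizer in the direction $x-x_*$ (see \cite{ChenVar}), so it is nonnegative.

We have $dU=\partial_z^2\Phi_{q_*}(\tau,X_\tau)\,dB$. The integrand is a supermartingale with values in $(0,1]$, and its mean is at least $\e\cosh^{-2}X_{2b}\ge c$. Therefore $\e Z^2\ge c\|\Gamma\|_2^2$ and $\e Z^4\le K\|\Gamma\|_2^4$. Combining these with
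\[
\e Z^2\le(\e e^{-2|X_{2b}|}Z^2)^{1/2}(\e Z^4)^{1/4}(\e e^{4|X_{2b}|})^{1/4}
\]
yields $\cE(q)\ge c\|\Gamma\|_2^2$. Finally, $x-x_*$ is bounded by one and has total variation at most two. Comparing it with its average over $[\tau,\tau+\theta]$ gives
\[
d=\|x-x_*\|_1\le3\theta+2\|\Gamma\|_1/\theta\qquad\text{for every }\theta>0.
\]
Hence $d^2\le K\|\Gamma\|_2$, and (iii) follows.
\end{proof}

\subsection{Main estimates}

In this subsection we fix a matching $\mathcal M$ of the vertices, arbitrary real couplings $(y_e)_{e\in\mathcal M}$, and $b_0\in[b/2,2b]$. Let $H$ be the centered Gaussian process on $\{-1,1\}^N$ with covariance $(\sigma\cdot\sigma')^2/(2N)$. Define
\[
Z=\sum_\sigma\exp\Bigl(\sqrt{b_0}H(\sigma)+\sum_{e\in\mathcal M}y_e\sigma_e\Bigr),\qquad f(s)=\frac1{Ns}\log\e Z^s,\qquad f(0)=\frac1N\e\log Z.
\]
We shall approximate $f$ by
\[
Q=\cP(q_*)+\frac1N\sum_{e\in\mathcal M}a(y_e)-\frac{b-b_0}4a''(0).
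\]
The error is expressed through
\begin{gather*}
v=\frac2N\sum_{e\in\mathcal M}\min(y_e^2,1),\qquad\kappa=|v-(b-b_0)|+\frac1N\sum_{e\in\mathcal M}\min(y_e^4,1),\\
\eta=v^2+(b-b_0)^2+\kappa^{4/3}.
\end{gather*}
Constants in this subsection depend only on $b$.

\begin{proposition}\label{prop:match}
If $N^{-2/15}\le m\le1/4$ and $0\le s\le m$, then $|f(s)-Q|\le K(m^5+\eta)$.
\end{proposition}

To set up the interpolation, let $L=N^4$, $w=(1-m)/L$ and $u_j=m+jw$ for $0\le j\le L$. We identify a vector $0\le q_1\le\dots\le q_L\le K$ with the function that equals $0$ on $(0,m)$ and $q_j$ on $(u_{j-1},u_j)$. Let $Y_0=0,Y_1,\dots,Y_L\in\R^N$ have independent centered Gaussian increments, independent of $H$, with $\Cov(Y_j)=q_jI$. Let $\cF_0$ be trivial, and for $j\ge1$ let $\cF_j$ be generated by $H,Y_1,\dots,Y_j$.

For $t\in[0,2b]$ and an arbitrary function $\lambda:\{-1,1\}^N\to\R$, define
\begin{gather*}
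\Phi_L=\log\sum_\sigma\exp\Bigl(\sqrt tH(\sigma)+\sigma\cdot Y_L+\sum_{e\in\mathcal M}y_e\sigma_e+\lambda(\sigma)\Bigr),\\
\Phi_{j-1}=\frac1{u_{j-1}}\log\e\bigl[e^{u_{j-1}\Phi_j}\big|\cF_{j-1}\bigr],\qquad\psi(t,q,\lambda)=\frac{\Phi_0}N-\frac t4-\frac{q_L}2.
\end{gather*}
Note that $f(m)=\psi(b_0,0,0)+b_0/4$.

Tilt the Gaussian law by $\prod_j\exp\bigl(u_{j-1}(\Phi_j-\Phi_{j-1})\bigr)$, and then draw $\sigma$ from the Gibbs measure of $\Phi_L$. Until the end of Lemma~\ref{lem:interp}, expectations refer to this joint law. For $1\le j\le L$, put
\begin{gather*}
M_j=\e[\sigma|\cF_j],\qquad C_j=\Cov(\sigma|\cF_j),\qquad A_j=\nabla_{Y_j}^2\Phi_j,\\
r_j=\frac{\e|M_j|^2}N,\qquad\ell_j=\frac{|\sigma-M_j|^2}N.
\end{gather*}
Let $R_j=\sigma\cdot\sigma'/N$, where $\sigma'$ is a conditionally independent copy of $\sigma$ given $\cF_j$. Then $\e R_j=r_j=1-\e\ell_j$, and $r$ is nondecreasing with values in $[0,1]$.

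Differentiating the recursion gives $\nabla_{Y_j}\Phi_j=M_j$ and
\[
A_L=C_L,\qquad A_j=\e[A_{j+1}|\cF_j]+u_j\Cov(M_{j+1}|\cF_j).
\]
Consequently,
\begin{equation}\label{eq:AC}
u_jC_j\preceq A_j\preceq C_j\preceq NI.
\end{equation}
The same recursion and Gaussian integration by parts give the usual formulas
\begin{equation}\label{eq:der}
\partial_{q_j}\psi=-\frac w2r_j,\qquad\partial_t\psi=-\frac w4\sum_j\e R_j^2.
\end{equation}
Also, $\Phi_0$ is convex in $\lambda$, and its gradient in $\lambda$ is the law of $\sigma$.

We now prescribe this law. Split the vertices into \emph{blocks}, namely the edges of $\mathcal M$ and the unmatched vertices. Let $\pi$ be the measure under which the blocks are independent, each block is symmetric under a sign change, and $\sigma_e$ has mean $a'(y_e)$ for $e\in\mathcal M$. Since $a'(y)$ is an average of Gibbs expectations of $\sigma_1\sigma_2$ in finite fields, $|a'(y)|<1$, so $\pi$ has full support. Define
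\[
\Psi(t,q)=\min_\lambda\Bigl\{\psi(t,q,\lambda)-\frac1N\sum_\sigma\pi(\sigma)\lambda(\sigma)\Bigr\}\le\psi(t,q,0).
\]
The minimum is attained, because the expression is unchanged by adding a constant to $\lambda$ and $\Phi_0-\max\lambda$ is bounded in $\lambda$. A given $\lambda$ is a minimizer if and only if $\sigma$ has law $\pi$. By \eqref{eq:der}, $\Psi$ is Lipschitz in $q$ for the $L^1$ norm.

The next lemma shows that the constraint costs little at $t=0$.

\begin{lemma}\label{lem:end}
Let $q_L\le2b$, and let $\Xi$ be either $\psi(0,q,0)$ or $\Psi(0,q)$. Then
\[
\Bigl|\Xi+\frac{b_0}4+\frac{\|q\|^2}{4b_0}-Q-\cE(q)\Bigr|\le\frac12\cE(q)+K\eta.
\]
\end{lemma}

\begin{proof}
At $t=0$ the blocks decouple, so $\psi(0,q,0)=\varphi(q)+N^{-1}\sum_ea_q(y_e)$. Set
\[
\hat a_q(y)=\min_{y'}\{a_q(y')-(y'-y)a'(y)\}.
\]
The minimum is attained because $a_q(y')-|y'|$ is bounded. If $y_e'$ is the minimizer for $y_e$, then $\lambda=\sum_e(y_e'-y_e)\sigma_e$ gives $\sigma$ the law $\pi$. Hence $\Psi(0,q)=\varphi(q)+N^{-1}\sum_e\hat a_q(y_e)$.

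Let $d=\|q-q_*\|_1$. We claim that both $a_q(y)$ and $\hat a_q(y)$ equal
\[
a(y)+\tfrac12\bigl(a_q''(0)-a''(0)\bigr)\min(y^2,1)+O\bigl(d\min(y^4,1)+d^2\min(y^2,1)\bigr).
\]
If $|y|\ge c_0$ for a constant $c_0>0$, this holds because both are $a(y)+O(d)$, by Lemma~\ref{lem:scalar}(i) and the convexity of $a$. If $|y|<c_0$, the claim for $a_q$ is Taylor's formula. Moreover, $a_q''\ge c$ on a fixed neighborhood of zero and $|a_q'(y)-a'(y)|\le Kd|y|$. For $c_0$ small this gives $0\le a_q(y)-\hat a_q(y)\le Kd^2y^2$, which proves the claim.

Sum over $e$, and replace $v$ by $b-b_0$ in the second term at a cost of $O(\kappa d)$. Using $a_q''(0)=1-\|r^q\|^2$ and $1/b_0=1/b+(b-b_0)/b^2+O((b-b_0)^2)$, we obtain
\[
\Xi+\frac{b_0}4+\frac{\|q\|^2}{4b_0}=Q+\cE(q)+\frac{b-b_0}4\bigl(\|q/b\|^2-\|r^q\|^2\bigr)+O\bigl(\kappa d+vd^2+(b-b_0)^2\bigr).
\]
By Lemma~\ref{lem:scalar}(ii) and (iii), the last two terms are at most
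\[
K\bigl(\kappa\,\cE(q)^{1/4}+(v+|b-b_0|)\cE(q)^{1/2}+(b-b_0)^2\bigr)
\]
in absolute value. Young's inequality finishes the proof.
\end{proof}

For a set $I\subseteq\{1,\dots,L\}$, write $|I|=w\,\#I$ for its mass, and let $\ell_I$ be the average of $\ell_j$ over $j\in I$.

\begin{lemma}\label{lem:BL}
If $\sigma$ has law $\pi$, then
\[
\Var\ell_I\le\frac K{N^2|I|^2}\sum_{j\in I}\frac w{u_j}\e\tr A_j^2+\frac KN.
\]
\end{lemma}

\begin{proof}
Write $\sqrt tH(\sigma)+\sigma\cdot Y_L=k_\sigma\cdot\xi$, where $\xi$ is the vector of underlying standard Gaussian coordinates. Given $\sigma$, the density of $\xi$ is proportional to $e^{k_\sigma\cdot\xi-\mathcal V(\xi)}$, where
\[
\mathcal V(\xi)=\tfrac12|\xi|^2+w\sum_{j=1}^L\Phi_j.
\]
Each $\Phi_j$ is jointly convex in $\xi$ and in an additional field added to $Y_j$. In particular $\nabla^2\mathcal V\succeq I$. The Brascamp--Lieb inequality \cite{BL} states that
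\[
\Var(\phi|\sigma)\le\e[\nabla\phi\cdot(\nabla^2\mathcal V)^{-1}\nabla\phi\,|\,\sigma]
\]
for smooth functions $\phi$ of $\xi$.

\emph{The conditional variance.} This part follows \cite{AL}. For any direction $z$, the joint convexity gives
\[
(z\cdot\nabla_\xi\ell_j)^2\le\frac4{N^2}\,(z\cdot\nabla_\xi^2\Phi_j\,z)\,(\sigma-M_j)\cdot A_j(\sigma-M_j).
\]
Sum over $j\in I$ by the Cauchy--Schwarz inequality, apply the Brascamp--Lieb inequality, and average over $\sigma$. With \eqref{eq:AC}, this yields
\begin{equation}\label{eq:cond}
\e\Var(\ell_I|\sigma)\le\frac4{N^2|I|^2}\sum_{j\in I}w\,\e\tr(A_jC_j)\le\frac4{N^2|I|^2}\sum_{j\in I}\frac w{u_j}\e\tr A_j^2.
\end{equation}

\emph{The conditional mean.} Let $\Upsilon(\sigma)=\e[\ell_I|\sigma]$. Fix $\sigma$, and let $\tau$ range over the at most $2N$ configurations that differ from $\sigma$ on exactly one block. Put $z_\tau=k_\tau-k_\sigma$. The law of $\xi$ given $\tau$ has density
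\[
\Pi_\tau=e^{z_\tau\cdot\xi}/\e[e^{z_\tau\cdot\xi}|\sigma]
\]
with respect to its law given $\sigma$. For fixed $\xi$, replacing $\sigma$ by $\tau$ changes $\ell_I$ by at most $8/N$. Therefore
\begin{equation}\label{eq:flip}
|\Upsilon(\tau)-\Upsilon(\sigma)-\Cov(\ell_I,\Pi_\tau|\sigma)|\le8/N.
\end{equation}

Since $k_\sigma\cdot k_{\sigma'}=t(\sigma\cdot\sigma')^2/(2N)+q_L\,\sigma\cdot\sigma'$, we have $|z_\tau|\le K$, and $|z_\tau\cdot z_{\tau'}|\le K/N$ when $\tau$ and $\tau'$ modify different blocks. The Gram matrix of the $z_\tau$ thus has bounded operator norm. By the Brascamp--Lieb inequality, the Hessian of $k\mapsto\log\int e^{k\cdot\xi-\mathcal V(\xi)}d\xi$ is at most $I$. Hence $\e[\Pi_\tau^2|\sigma]\le e^{|z_\tau|^2}\le K$. A further application of that inequality gives, for all real numbers $\theta_\tau$,
\[
\Var\Bigl(\sum_\tau\theta_\tau\Pi_\tau\Big|\sigma\Bigr)\le\e\Bigl[\Bigl|\sum_\tau\theta_\tau\Pi_\tau z_\tau\Bigr|^2\Big|\sigma\Bigr]\le K\sum_\tau\theta_\tau^2.
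\]
By duality, $\sum_\tau\Cov(\ell_I,\Pi_\tau|\sigma)^2\le K\Var(\ell_I|\sigma)$. The Efron--Stein inequality for the product measure $\pi$ and \eqref{eq:flip} now give
\[
\Var\Upsilon\le K\,\e\Var(\ell_I|\sigma)+K/N.
\]
Together with \eqref{eq:cond}, this proves the lemma.
\end{proof}

Fix $t_1\in(0,b_0]$ and a \emph{strictly} increasing vector $0<k_1<\dots<k_L\le2b+1$. For $0\le t\le t_1$, let
\begin{equation}\label{eq:G}
G(t)=\min_p\Bigl\{\Psi\bigl(t,k+(t_1-t)p\bigr)+\frac{t_1-t}4\|p\|^2\Bigr\},
\end{equation}
where $0\le p_1\le\dots\le p_L\le2$. Let $\mathcal U=\{m,2m,4m,\dots\}\cap(0,1)$, and for $u\in\mathcal U$ put
\[
B_u=\{1\le j<L:u\le u_j<2u\}.
\]

\begin{lemma}\label{lem:interp}
The function $G$ is nonincreasing and Lipschitz, with $|G'|\le1$. For $t<t_1$, every minimizer $p$ has $p_L\le1$. For almost every $t$ with $n:=N(t_1-t)\ge1$, every minimizer satisfies
\begin{equation}\label{eq:Gprime}
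-G'(t)\le K\frac{\log N}{nm}+Kn^{-2/3}\sum_{u\in\mathcal U}u^{-1/3}\bar p_u^{\,2/3},\qquad\bar p_u=\max_{j\in B_u}p_j.
\end{equation}
In particular, if $m\ge N^{-2/15}$, then
\begin{equation}\label{eq:crude}
G(0)-G(t_1)\le Km^{14/3}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a minimizing pair $(p,\lambda)$ and let $q=k+(t_1-t)p$. Then $\sigma$ has law $\pi$. Moving $p$ toward the nondecreasing vector $r$ is allowed. By \eqref{eq:der}, the derivative in that direction is $-(t_1-t)\|p-r\|^2/2$, so $p=r$. The function $G$ is a minimum of uniformly Lipschitz functions of $t$. Wherever it is differentiable, \eqref{eq:der} gives
\begin{equation}\label{eq:GVar}
-G'(t)=\frac w4\sum_j\e(R_j-p_j)^2=\frac w4\sum_j\Var R_j.
\end{equation}
We estimate this sum in three steps.

\emph{Step 1: the Hessians.} Let $j<L$ and $\Delta_j=q_{j+1}-q_j$. Given $\cF_j$, the vector $Y_{j+1}$ has density proportional to
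\[
\exp\bigl(u_j(\Phi_{j+1}-\Phi_j)-|Y_{j+1}-Y_j|^2/(2\Delta_j)\bigr).
\]
The conditional means of $M_{j+1}$ and $Y_{j+1}$ are $M_j$ and $Y_j+u_j\Delta_jM_j$. Differentiating them in $Y_j$ gives
\[
\Cov(M_{j+1},Y_{j+1}|\cF_j)=\Delta_jA_j,\qquad\Cov(Y_{j+1}|\cF_j)=\Delta_j(I+u_j\Delta_jA_j).
\]
(These identities also appear in \cite{Interp}.) Linear regression of $M_{j+1}$ on $Y_{j+1}$ and \eqref{eq:AC} imply
\[
\Cov(M_{j+1}|\cF_j)\succeq\frac{\Delta_jA_j^2}{1+N\Delta_j}.
\]
The expected trace of the left side is $N(r_{j+1}-r_j)$. Since $p=r$ and $k$ is strictly increasing, $\Delta_j>(t_1-t)(r_{j+1}-r_j)$. It follows that
\[
N^{-2}\,\e\tr A_j^2\le(1+N\Delta_j)/n.
\]
Put $\gamma_j^2=N^{-2}\e\tr C_j^2$. Recall that $\sum_j\Delta_j\le K$ and $w\le N^{-4}$. By \eqref{eq:AC} and Lemma~\ref{lem:BL}, for $I\subseteq B_u$ with $|I|\ge N^{-3}$,
\begin{equation}\label{eq:window}
\sum_{j\in B_u}w\gamma_j^2\le\frac K{nu},\qquad\Var\ell_I\le\frac K{nu|I|}.
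\end{equation}

\emph{Step 2: from averages to a single level.} Let $I^-=\{j-l,\dots,j-1\}$ and $I^+=\{j+1,\dots,j+l\}$ be contained in $B_u$. Put $d_j=r_{j+l}-r_{j-l}$, and write $\e_j$ for conditional expectation given $\cF_j$. For $i<i'$,
\[
N(\ell_i-\ell_{i'})=|M_{i'}-M_i|^2+2(\sigma-M_{i'})\cdot(M_{i'}-M_i).
\]
Hence $\e_j\ell_{I^+}\le\e_j\ell_j\le\e_j\ell_{I^-}$. Thus $S=\e_j\ell_{I^-}-\e_j\ell_j$ satisfies
\[
\|S\|_{L^2}\le d_j+\sd\ell_{I^-}+\sd\ell_{I^+}.
\]
Let $\bar M$ be the average of $M_j-M_i$ over $i\in I^-$. Then $|\bar M|^2\le NS$ and
\[
\ell_j=\ell_{I^-}-S-2(\sigma-M_j)\cdot\bar M/N.
\]
The second moment of the last term is $4N^{-2}\e\,\bar M\cdot C_j\bar M\le4\gamma_j\|S\|_{L^2}$. On the other hand,
\[
N^2\Var R_j=\Var|M_j|^2+2\e M_j\cdot C_jM_j+\e\tr C_j^2\le N^2(\Var\ell_j+\gamma_j^2).
\]
We conclude that
\begin{equation}\label{eq:single}
\Var R_j\le K\bigl(d_j^2+\Var\ell_{I^-}+\Var\ell_{I^+}+\gamma_j^2\bigr).
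\end{equation}

\emph{Step 3: summation.} Fix $u\in\mathcal U$ and put $\theta=1/(nu)$. For $z\in(0,1]$, take $l=\lceil\theta/(zw)\rceil$, so that $\theta/z\le lw\le2\theta/z$. The indices $j\in B_u$ for which one of the two windows leaves $B_u$ have mass at most $2lw$. Over the other indices, $\sum_jwd_j\le2lw\bar p_u$. By \eqref{eq:window}, \eqref{eq:single} and Markov's inequality, the set of $j\in B_u$ with $\Var R_j>K(z+\gamma_j^2)$ has mass at most
\[
K\min\bigl(u,\ \theta z^{-1}+\theta\bar p_uz^{-3/2}\bigr).
\]
Since $\Var R_j\le1$, integration over $z\in(0,1]$ gives
\[
\sum_{j\in B_u}w\Var R_j\le K\theta\log N+Ku^{1/3}(\theta\bar p_u)^{2/3}.
\]
The remaining index $j=L$ contributes at most $w$. Summing over $u$ in \eqref{eq:GVar} proves \eqref{eq:Gprime}.

Finally, use $\bar p_u\le1$ and integrate in $t$. This bounds $G(0)-G(t_1)$ by
\[
K(\log N)^2/(Nm)+KN^{-2/3}m^{-1/3},
\]
and \eqref{eq:crude} follows from $N^{-2/3}\le m^5$.
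\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
\emph{Upper bound.} For fixed $p$, formula \eqref{eq:der} shows that
\[
t\mapsto\psi(t,(b_0-t)p,0)+(b_0-t)\|p\|^2/4
\]
is nonincreasing. This is Guerra's bound \cite{Guerra}. Apply it with $2m$ in place of $m$, and choose $b_0p$ to be a minimizer in \eqref{eq:input} rounded to the grid. The rounding costs $O(1/L)$. By Lemma~\ref{lem:end},
\begin{equation}\label{eq:upper}
f(2m)\le Q+K(m^5+\eta).
\end{equation}

\emph{Lower bound.} Take $t_1=b_0$ and $k_j=j/L^2$ in \eqref{eq:G}. Removing this $k$ changes $\Psi$ by at most $1/L$. Lemma~\ref{lem:end} and \eqref{eq:input} give
\begin{equation}\label{eq:G0}
|G(0)+b_0/4-Q|\le K(m^5+\eta),
\end{equation}
and $f(m)\ge G(b_0)+b_0/4-1/L$. It remains to improve \eqref{eq:crude}, which we do by showing that $\bar p_u$ is small when $u$ is small.

Let $0<t<b_0$, put $t'=b_0-t$, and let $p$ be a minimizer at $t$. Apply \eqref{eq:crude} to a second interpolation, with $t$ in place of $t_1$ and $k+t'p$ in place of $k$. We obtain a nondecreasing vector $p'$ with values in $[0,1]$ such that $q=t'p+tp'$ satisfies
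\[
G(t)\ge\Psi(0,q)+\tfrac14\bigl(t'\|p\|^2+t\|p'\|^2\bigr)-Km^{14/3}.
\]
Note that
\[
t'\|p\|^2+t\|p'\|^2=\frac{\|q\|^2}{b_0}+\frac{t'b_0}t\Bigl\|p-\frac q{b_0}\Bigr\|^2.
\]
Since $G(t)\le G(0)$, Lemma~\ref{lem:end} and \eqref{eq:G0} imply
\[
\cE(q)+t'\|p-q/b_0\|^2\le K\eta',\qquad\text{where }\eta'=m^{14/3}+\eta.
\]

By Lemma~\ref{lem:scalar}(iii), $\|q-q_*\|_1\le K\eta'^{1/4}$. Suppose that $q(u)=z$ exceeds a large multiple of $u$. By \eqref{eq:input} and monotonicity, $q-q_*\ge z/2$ on an interval of length $cz$, so $z^2\le K\eta'^{1/4}$. Therefore $q(u)\le K(u+\eta'^{1/8})$ for all $u$.

If $3u<1$, averaging $p$ over $(2u,3u)$ bounds $\bar p_u$ by $q(3u)/b_0+u^{-1/2}\|p-q/b_0\|$. Using also $\bar p_u\le1$, we get for all $u\in\mathcal U$
\[
\bar p_u\le K\Bigl(u+\eta'^{1/8}+\bigl(\eta'/(t'u)\bigr)^{1/4}\Bigr).
\]
Insert this in \eqref{eq:Gprime} and integrate. Since $t'^{-5/6}$ is integrable at zero,
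\begin{align*}
G(0)-G(b_0)&\le KN^{-2/3}\Bigl(1+(\eta'/m^4)^{1/12}+(\eta'/m^3)^{1/6}\Bigr)\\
&\le Km^5(1+\eta'/m^4)\le K(m^5+\eta).
\end{align*}
Thus $f(m)\ge Q-K(m^5+\eta)$.

The function $f$ is nondecreasing, and it is convex by \cite{ChenConvex}. Hence $2f(m)-f(2m)\le f(s)\le f(2m)$ for $0\le s\le m$. Together with \eqref{eq:upper}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We first transfer Proposition~\ref{prop:match} to admissible arrays. From now on,
\[
m=\max(\vartheta^{4/15},N^{-2/15}).
\]

\begin{proposition}\label{prop:mean}
If $D$ is admissible and $s\in\{0,m\}$, then
\[
\Bigl|\e g_s(D)-N\cP(q_*)-\sum_e\e a(D_e)+\frac{N(b-b_1)}4a''(0)\Bigr|\le KNm^5.
\]
\end{proposition}

\begin{proof}
Errors of order $N\vartheta^{4/3}+1$ are acceptable. By Lemma~\ref{lem:odd} and the evenness of $a$, we may assume that $D_e$ is symmetric.

\emph{Step 1: a sparse array.} Let $\delta=\vartheta^{1/6}$. If $|D_e|>\delta$, put $D_e'=D_e$. Otherwise let $D_e'$ be $\delta\,\mathrm{sign}(D_e)$ with probability $(D_e/\delta)^4$ and zero with the remaining probability, independently for each edge. This preserves the fourth moment on the event $\{|D_e|\le\delta\}$. Put $\varsigma=\e D_e^2-\e D_e'^2\in[0,K/N]$, and let the $W_e'$ be independent $N(0,\varsigma)$ variables. If $\phi$ has bounded derivatives of orders one to six, then
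\begin{align}
\e\phi(D_e)&=\e\phi(D_e')+\tfrac12\varsigma\phi''(0)+O(\delta^2\vartheta/N),\label{eq:mm}\\
\e\phi(D_e'+W_e')&=\e\phi(D_e')+\tfrac12\varsigma\phi''(0)+O(N^{-2}).\nonumber
\end{align}
Let $\bar g(\cdot)=\e_{W'}g_s(\cdot+W')$, which is a regular function. Replacing the entries one at a time gives
\[
\e g_s(D)=\e\bar g(D')+O(N\vartheta^{4/3}+1).
\]
The new array satisfies
\begin{equation}\label{eq:sparse}
\p(D_e'\ne0)\le K\vartheta^{1/3}/N,\qquad\e D_e'^2\le K\vartheta^{2/3}/N,\qquad\e\rho(D_e')^2\le K\vartheta/N.
\end{equation}

\emph{Step 2: a matching.} Let $M$ be the number of nonzero entries of $D'$. By \eqref{eq:sparse}, the event $2M+2>N$ has probability at most $e^{-cN}$. On this event we replace $D'$ by zero. The cost is $o(1)$, by the Cauchy--Schwarz inequality and the Lipschitz bounds on $\bar g$ and $a$.

On the complementary event, list the nonzero entries in random order and condition on their absolute values $y_1,\dots,y_M$. Their signs are independent and symmetric, and their positions $e_1,\dots,e_M$ are uniformly random distinct edges. We always average $\bar g$ over the signs. The resulting function is even in each coupling. Its mixed difference in two couplings, taken between $0$ and $y$ and between $0$ and $y'$, is therefore at most $K\rho(y)\rho(y')$ in absolute value.

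In the $i$th configuration, keep the first $i$ couplings at their positions, and put the others on isolated edges. By regularity, the choice of these edges does not matter. Up to relabeling, configuration $i-1$ arises from configuration $i$ by moving $y_i$ from $e_i$ to an unused pair of vertices.

Compare the increments of $\bar g$ caused by inserting $y_i$ at these two places. Deleting an edge $e_l$ with $l<i$ changes either increment by at most $K\rho(y_i)\rho(y_l)$. Once all such edges meeting $e_i$ are deleted, the two increments agree by symmetry. The edges $e_l$ and $e_i$ meet with probability at most $K/N$. Thus moving all the couplings to a matching costs at most
\[
\frac KN\,\e\Bigl(\sum_e\rho(D_e')\Bigr)^2\le K(N\vartheta^{4/3}+1).
\]

\emph{Step 3: evaluation.} Put $b_0=b_1+N\varsigma$, which lies in $[b/2,2b]$. After adding an independent $N(0,b_0/2)$ variable, $\sum_e(W_e+W_e')\sigma_e$ has the law of $\sqrt{b_0}H(\sigma)$. By Jensen's inequality, the value of $\bar g$ on the matching lies between $Nf(0)-K$ and $Nf(m)$. Proposition~\ref{prop:match} shows that it equals $NQ+O(N(m^5+\eta))$.

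Admissibility gives $b-b_0=N\e D_e'^2+O(\vartheta)$. By \eqref{eq:sparse},
\[
\e v=N\e D_e'^2+O(\vartheta),\qquad\Var v\le K\vartheta/N\le K\vartheta^2,\qquad\e\kappa^2\le K\vartheta^2.
\]
Hence $\e\eta\le K\vartheta^{4/3}$. Finally, \eqref{eq:mm} with $\phi=a$ gives
\[
N\e Q=N\cP(q_*)+\sum_e\e a(D_e)-\frac{N(b-b_1)}4a''(0)+O(N\vartheta^{4/3}+1).\qedhere
\]
\end{proof}

\noindent{\bf Upper bound.}
By Proposition~\ref{prop:mean} and \eqref{eq:V}, every admissible array satisfies
\begin{equation}\label{eq:Vfinal}
V\le KNm^4\le K\bigl(\vartheta^{1/15}\Lambda_N+N^{7/15}\bigr).
\end{equation}
Lemmas~\ref{lem:gauss} and~\ref{lem:var} then give $\Var F_N(\beta)\le K(\Lambda_N+N^{7/15})$ for every $\beta$.

For $b\le1$ we use \eqref{eq:V} with $s=1$ instead. Symmetrize the array $D$ of Lemma~\ref{lem:gauss} by Lemma~\ref{lem:odd}, and then replace its entries by Gaussian variables of the same variance. Each replacement costs at most $K(\e\rho(D_e)^2+N^{-2})$. Let $Z_{\rm G}$ be the partition function with $N(0,b/N)$ couplings, and let $R$ be the overlap of two independent uniform configurations. Jensen's inequality and the convexity from \cite{ChenConvex} give
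\begin{align*}
V&\le K\Lambda_N+2(\log\e Z_{\rm G}-\e\log Z_{\rm G})\\
&\le K\Lambda_N+\log\frac{\e Z_{\rm G}^2}{(\e Z_{\rm G})^2}\le K\Lambda_N+\log\e e^{bNR^2/2}.
\end{align*}
(A second moment bound of this kind is used for Gaussian disorder in \cite{Schertzer}.) The last expectation is at most $(1-b)^{-1/2}$ when $b<1$. When $b=1$ it is at most $N+1$, by Hoeffding's inequality. This proves the upper bound in all three cases.

\medskip
\noindent{\bf Lower bound.}
Let $e=\{1,2\}$ and $\phi(y)=\e[F(J)|J_e=y]$. By orthogonality,
\[
\Var F(J)\ge\binom N2\Var\phi(J_e).
\]
Given $J_e=y$, let $\la\cdot\ra$ be the Gibbs average and $X=\sum_{j>1}J_{\{1,j\}}\sigma_j$. Conditioning on the spins other than $\sigma_1$ shows that
\[
\phi''(y)=\e\bigl(1-\la\sigma_e\ra^2\bigr)\ge\e\la\cosh^{-2}X\ra\ge\exp(-2\e\la|X|\ra).
\]
The average $\la\sigma_1\sigma_j\ra$ is $1$-Lipschitz in $J_{\{1,j\}}$, and this coupling is centered for $j>2$. Hence
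\[
\e\la|X|\ra\le1+\e\la X\tanh X\ra=1+\sum_{j>1}\e J_{\{1,j\}}\la\sigma_1\sigma_j\ra\le1+|y|+b.
\]
Thus $c\le\phi''$ on $[-1,1]$ and $0\le\phi''\le1$ everywhere, so that
\[
c\rho(y)\le\phi(y)-\phi(0)-\phi'(0)y\le y^2/2.
\]
Lemma~\ref{lem:odd} gives $|\phi'(0)|\le K\vartheta$. By \eqref{eq:rho},
\[
\sd\phi(J_e)\ge c\sqrt{\vartheta/N}-K/N-K\vartheta/\sqrt N.
\]
Since $\vartheta\to0$, we obtain $\Var F(J)\ge c\Lambda_N-K$. The diagonal term gives $\Var F_N(\beta)\ge\beta^2$ for every $N$. Combining the two bounds, and adjusting the constants for small $N$, completes the proof.\qed

\section{Proof of Theorem~\ref{thm2}}

Write $n=n_N$. By Karamata's theorem, $n$ is comparable to $\Lambda_N$, and $N^{7/15}=o(n)$. Fix a small $\varepsilon>0$ and take $W,D$ from Lemma~\ref{lem:gauss}. In this section, $K_0$ denotes an absolute constant.

We have $\p(|h_{12}+h_{21}|>x)\sim2\p(|h|>x)$. Therefore the measures
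\[
\nu_N=n^{-1}\binom N2\p(|D_e|\in\cdot)
\]
converge vaguely on $(0,\infty)$ to $\alpha y^{-\alpha-1}dy$. By Karamata's theorem, the integral of $\rho^2$ against $\nu_N$ outside $[1/T,T]$ tends to zero as $N\to\infty$ and then $T\to\infty$. Since $0\le a\le K_0\rho$, the Lindeberg--Feller theorem shows that $n^{-1/2}\sum_ea(D_e)$, after centering, converges to $N(0,\mathsf v)$, and that its variance tends to $\mathsf v$.

By Lemma~\ref{lem:gauss}, it suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}\frac1n\Var\Bigl(F(W+D)-\sum_ea(D_e)\Bigr)=0.
\end{equation}

Let $X_e(y)$ be the value of $\partial_eg_0-a'(y)$ at the array obtained from $D$ by setting its entry $e$ equal to $y$. This variable is independent of $D_e$, bounded by $2$, and $2$-Lipschitz in $y$. We claim that for every $y$,
\begin{equation}\label{eq:claim}
\limsup_{N\to\infty}\e X_e(y)^2\le K_0\varepsilon.
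\end{equation}
Changing the signs of the other couplings at one endpoint of $e$ turns $X_e(y)$ into $-X_e(-y)$. By \eqref{eq:Te}, $\e X_e(y)^2-\e X_e(-y)^2\to0$. In view of this and the Lipschitz bound, it is enough to treat one of the points $\pm y$, with $y>0$.

Fix $\delta>0$. After passing to a subsequence, one of the intervals $I=[y,y+\delta]$ and $I=[-y-\delta,-y]$ has the property that the expected size of $\mathcal S=\{e:D_e\in I\}$ is of order $n$. Then $\#\mathcal S/\e\#\mathcal S\to1$ in $L^2$. Write $X_e=X_e(D_e)$.

\medskip
\noindent{\bf The average over $\mathcal S$.}
For fixed $z$, the array $D_e(z)=D_e+z\mathbf 1_{\{D_e\in I\}}$ is admissible. Its mean free energy is given by Proposition~\ref{prop:mean}, with error $Nm^5=o(n)$. By Lemma~\ref{lem:var} and \eqref{eq:Vfinal}, $\Var g_0(D(z))=O(n)$. Hence, in probability,
\[
g_0(D(z))-g_0(D)=\sum_{e\in\mathcal S}\bigl(a(D_e+z)-a(D_e)\bigr)+o(n).
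\]
The left side is convex in $z$, and $|a''|\le1$. Taking difference quotients on both sides of zero, and letting $z\to0$ after $N\to\infty$, gives
\begin{equation}\label{eq:avg}
\sum_{e\in\mathcal S}X_e=o(n)
\end{equation}
in probability. This also holds in $L^2$, because the sum is bounded by $2\#\mathcal S$.

\medskip
\noindent{\bf Comparison of two edges.}
Let $e,e'$ be disjoint, and condition on $D_e,D_{e'}\in I$. At most $4N$ other entries meet $e\cup e'$. They are centered and have variance at most $\varepsilon/N$. By the Efron--Stein inequality and Taylor's formula, setting them to zero changes $X_e$ and $X_{e'}$ by at most $K_0\sqrt\varepsilon$ in $L^2$. If we also set $D_{e'}=D_e$, then the two quantities agree, by invariance under relabeling. Thus
\[
\e[(X_e-X_{e'})^2\,|\,e,e'\in\mathcal S]\le K_0(\varepsilon+\delta^2).
\]
The expected number of intersecting pairs in $\mathcal S$ is $o(n^2)$. Now take expectations in the identity
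\[
2\,\#\mathcal S\sum_{e\in\mathcal S}X_e^2=\sum_{e,e'\in\mathcal S}(X_e-X_{e'})^2+2\Bigl(\sum_{e\in\mathcal S}X_e\Bigr)^2
\]
and use \eqref{eq:avg}. We obtain
\[
\e[X_e^2\,|\,D_e\in I]\le K_0(\varepsilon+\delta^2)+o(1).
\]
The Lipschitz bound and the limit $\delta\downarrow0$ prove \eqref{eq:claim}.

\medskip
\noindent{\bf Conclusion.}
Apply \eqref{eq:ES} with $\chi=a$. By \eqref{eq:Vfinal}, $V=o(n)$. Since $a'(0)=0$,
\[
\Theta_e=\int_0^{D_e}\bigl(X_e(y)-X_e(0)\bigr)\,dy,\qquad|\Theta_e|\le K_0\rho(D_e).
\]
By the Lipschitz bound, \eqref{eq:claim} holds uniformly on compact sets of $y$. The convergence of $\nu_N$ therefore gives
\[
\limsup_{N\to\infty}\frac1n\sum_e\e\Theta_e^2\le K_0\int_0^\infty\min(y^4,\varepsilon y^2)\,\alpha y^{-\alpha-1}\,dy.
\]
Since $2<\alpha<4$, the right side tends to zero with $\varepsilon$. This proves \eqref{eq:goal} and the theorem.\qed

\begin{thebibliography}{99}

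\bibitem{ALR} M. Aizenman, J. L. Lebowitz and D. Ruelle. Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112 (1987).

\bibitem{AL} P. M. Aronow and P. Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103.

\bibitem{AC} A. Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.} 335 (2015).

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).

\bibitem{CH} P. Carmona and Y. Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).

\bibitem{Chatterjee} S. Chatterjee. Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.

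\bibitem{ChenVar} W.-K. Chen. Variational representations for the Parisi functional and the two-dimensional Guerra--Talagrand bound. \emph{Ann. Probab.} 45 (2017).

\bibitem{ChenConvex} W.-K. Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.

\bibitem{CL} W.-K. Chen and W.-K. Lam. Universality of superconcentration in the Sherrington--Kirkpatrick model. arXiv:2302.04158.

\bibitem{CLSX} Y. Cheng, S.-H. Liu, Q.-M. Shao and J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington--Kirkpatrick model. arXiv:2609.07446.

\bibitem{DH} H. Du and B. Huang. Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

\bibitem{Guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233 (2003).

\bibitem{Ho} F.-H. Ho. Convergence of the free energy of vector spin glasses with non-convex interactions. arXiv:2609.39307.

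\bibitem{Interp} Interpolation is all you need: mean-field spin-glasses beyond convexity. Preprint, arXiv:2612.24240.

\bibitem{Lopatto} P. Lopatto. Full replica symmetry breaking in the Sherrington--Kirkpatrick model. arXiv:2607.11756.

\bibitem{OAI1} OpenAI. The low-temperature Sherrington--Kirkpatrick fluctuation scale. Preprint, September 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI. The low-temperature Sherrington--Kirkpatrick free-energy limiting law. Preprint, September 2026, github.com/openai/math.

\bibitem{Panchenko} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.

\bibitem{Pei} Y. R. Pei. Upper deviations of the Sherrington--Kirkpatrick free energy: the fifth-order law and the onset of constrained Parisi measures. arXiv:2610.06480.

\bibitem{Schertzer} A. Schertzer. The order of free energy fluctuations in the critical Sherrington--Kirkpatrick model revisited. arXiv:2606.21360.

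\bibitem{Talagrand} M. Talagrand. \emph{Mean Field Models for Spin Glasses}, Volumes I and II. Springer, 2011.

\end{thebibliography}

\end{document}
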